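\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\CC{{\mathbb C}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}\def\HH{{\mathbb H}}
\def\Oc{{\mathcal O}}\def\Bc{{\mathcal B}}\def\Ac{{\mathcal A}}
\def\GL{{\rm GL}}\def\SL{{\rm SL}}\def\SU{{\rm SU}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pardeg}{pardeg}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}
\title{On the real Deligne--Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_1,\dots,C_k$ be conjugacy classes in $\GL_n(\RR)$. We determine
when they contain an absolutely irreducible tuple of matrices with
product one. No assumption is made on the eigenvalues or on the Jordan
forms. Over $\CC$, the answer is known by work of Crawley-Boevey, Shaw
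and Hubery. We show that, in the nonrigid case, a real solution exists
as soon as a complex one does. In the rigid case there is exactly one
obstruction, given by the multiplicative Horn inequalities of $\SU(2)$.
\end{abstract}

\section{Introduction}

\subsection{The complex problem}

Fix conjugacy classes $C_1,\dots,C_k$ in $\GL_n(\CC)$. Adding trivial
classes if needed, we take $k\geq 3$. A {\it solution} is a tuple of
matrices $A_i\in C_i$ with $A_1\cdots A_k=1$. It is {\it irreducible}
if the $A_i$ preserve no proper nonzero subspace of $\CC^n$. The
Deligne--Simpson problem \cite{Si2} asks:

\begin{center}
For which classes is there an irreducible solution?
\end{center}

\noindent{\bf Parametrization of the classes.}
For each $i$, choose a list $\xi_{i1},\dots,\xi_{iw_i}$ in $\CC^*$
such that $\prod_j(A-\xi_{ij})=0$ for $A\in C_i$, with equal entries
placed consecutively. If $\xi_{ij}$ is the $s$-th occurrence of $\xi$
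in the list, let $m_{ij}$ be the number of Jordan blocks of $A$ with
eigenvalue $\xi$ and size at least $s$. Then
$\dim C_i=n^2-\sum_jm_{ij}^2$.

\medskip
\noindent{\bf The root system.}
Let $\Gamma$ be the lattice of integer families $x=(x_{ij})$ such that
$|x|=\sum_jx_{ij}$ does not depend on $i$. Set
$$
(x,x')=\sum_{i,j}x_{ij}x'_{ij}-(k-2)|x||x'|,\qquad
p(x)=1-\tfrac12(x,x),\qquad \xi^x=\prod_{i,j}\xi_{ij}^{x_{ij}}.
$$
Let $\alpha_0$ have entry $1$ at every place $(i,1)$. For $j<w_i$, let
$\alpha_{ij}$ have entries $-1$ at $(i,j)$ and $1$ at $(i,j+1)$. All
other entries are zero. These vectors form a basis of $\Gamma$ and are
the simple roots of the Kac--Moody root system of a star-shaped graph.
In particular, $p$ takes integer values. The Weyl group contains the
permutations of each list.

Put $\alpha=(m_{ij})$ and $d=p(\alpha)$, so that
$$
2d=\sum_i\dim C_i-2n^2+2.
$$
The following criterion was conjectured by Crawley-Boevey \cite{CB2}.
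Sufficiency is proved in \cite{CBS} and necessity in \cite{CBH}.

\begin{theo}[Crawley-Boevey--Shaw, Crawley-Boevey--Hubery]
\label{th:complex}
There is an irreducible solution if and only if $\alpha$ is a positive
root, $\xi^\alpha=1$, and $p(\alpha)>\sum_lp(\beta_l)$ for every
decomposition of $\alpha$ as a sum of two or more positive roots
$\beta_l$ with $\xi^{\beta_l}=1$.
\end{theo}

The case $d=0$ is called {\it rigid}. In that case an irreducible
solution is unique up to conjugacy \cite[Theorem~1.1.2]{Katz}.

\subsection{The real problem}

Assume now that each $C_i$ contains real matrices. These form a single
conjugacy class of $\GL_n(\RR)$. We study the following question, where
irreducibility is still understood over $\CC$:

\begin{center}
For which classes is there an irreducible solution in real matrices?
\end{center}

Theorem~\ref{th:complex} does not suffice. For $n=2$ and $k=3$, take
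the eigenvalues $e^{\pm\sqrt{-1}\theta_i}$ with $0<\theta_i<\pi$. If
\begin{equation}\label{eq:horn}
|\theta_1-\theta_2|<\theta_3<
\min(\theta_1+\theta_2,\ 2\pi-\theta_1-\theta_2),
\end{equation}
then the unique solution lies in $\SU(2)$ and cannot be conjugated into
$\GL_2(\RR)$ (see \cite{Go}). These are the strict multiplicative Horn
inequalities of $\SU(2)$.

\medskip
\noindent{\bf Columns.}
From now on, the lists are given by the minimal polynomials. A {\it
column} is a place $b=(i,j)$ with ${\rm Im}\,\xi_b\geq0$. Write
$$
\xi_b=\exp(\rho_b+\sqrt{-1}\,\theta_b),\qquad \rho_b\in\RR,\quad
0\leq\theta_b\leq\pi.
$$
The column is {\it real} if $\xi_b$ is real, {\it negative} if
$\xi_b<0$, and {\it complex} if $\xi_b$ is not real. It is {\it odd}
if $m_b$ is odd. A complex column $b$ has a partner place $\bar b$ in
the same list, with eigenvalue $\bar\xi_b$ and the same multiplicity.

\subsection{The main result}

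We call the tuple $(C_1,\dots,C_k)$ {\it spherical} if the following
three conditions hold.
\begin{enumerate}
\item[(S1)] $d=0$.
\item[(S2)] There are exactly three odd columns $b_1,b_2,b_3$, and all
three are complex.
\item[(S3)] The angles $\theta_1=\theta_{b_1}$, $\theta_2=\theta_{b_2}$
and $\theta_3$ satisfy \eqref{eq:horn}. Here $\theta_3=\theta_{b_3}$ if
$\frac12\sum_{b\text{ negative}}m_b$ is even, and
$\theta_3=\pi-\theta_{b_3}$ otherwise.
\end{enumerate}

\begin{theo}\label{th:main}
Conjugacy classes $C_1,\dots,C_k$ of $\GL_n(\RR)$ admit a real
irreducible solution if and only if they satisfy the conditions of
Theorem~\ref{th:complex} and the tuple is not spherical.
\end{theo}

Semisimple classes are preserved when a solution is semisimplified.
Moreover, a simple real representation is either absolutely simple, or
a simple complex representation regarded over $\RR$. So
Theorem~\ref{th:main} also answers the multiplicative Horn question for
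semisimple classes of $\GL_n(\RR)$.

\begin{coro}
Let $C_1,\dots,C_k$ be semisimple classes in $\GL_n(\RR)$. Then
$1\in C_1\cdots C_k$ if and only if $(C_i)$ is a direct sum of tuples
of classes of the following two kinds: real tuples satisfying the
conditions of Theorem~\ref{th:main}, and complex tuples satisfying
those of Theorem~\ref{th:complex}, regarded over $\RR$.
\end{coro}

Spherical tuples are not confined to $n=2$. For instance, let $n=4$ and
take the multiplicities $(2,2)$, $(2,1,1)$, $(1,1,1,1)$, with the six
simple eigenvalues nonreal. Then (S1) and (S2) hold.

\subsection{Comparison with earlier work}

For $\SU(n)$, the existence of a solution is governed by inequalities
coming from quantum Schubert calculus \cite{AW,Be}, whose number grows
with $n$. For ${\rm PU}(n,1)$ and elliptic classes, the answer is a
union of polytopes \cite{Pa,MZ}. Over $\RR$, rank two with three or
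four classes is treated in \cite{Go,BG}. Products of cyclic classes
over general fields are studied in \cite{Lev}. We know of no earlier
criterion for arbitrary classes of $\GL_n(\RR)$.

For $d>0$ we use Simpson's correspondence \cite{Si1} and spectral
curves \cite{BNR}. The principle that split real forms correspond to
square roots of a line bundle on the spectral curve comes from Hitchin
and Schaposnik \cite{Hi,Sch}. Vanishing conditions like those of
Section~\ref{sec:base} appear in \cite{BK}, and spectral curves are
applied to the complex problem in \cite{LL}.

For the given eigenvalues, all the spectral curves may be reducible or
nonreduced. We therefore deform the residues, construct symmetric Higgs
bundles there, and pass to a semistable limit. A dimension count shows
that a general limit is stable and has exactly the required Jordan
forms. The rigid case is treated by a deformation of the eigenvalues in
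Section~\ref{sec:rigid}.

Throughout the rest of the paper, the conditions of
Theorem~\ref{th:complex} are assumed.

\section{Parabolic Higgs bundles}

\subsection{Notation}

Fix distinct points $p_1,\dots,p_k$ in $\CC\subset\PP^1$, and set
$D=\sum p_i$. Let $K$ be the canonical bundle of $\PP^1$. Near $p_i$,
the letter $z$ denotes a local coordinate vanishing at $p_i$.

A {\it parabolic bundle} $E$ is a vector bundle on $\PP^1-D$ together
with a valuation $v$ on $E\otimes\CC((z))$ at each $p_i$. In a suitable
basis, it has the form $v(\sum f_lu_l)=\min_l(\ord f_l+a_l)$ with real
{\it weights} $a_l$. We write $\gr_i^aE=\{v\geq a\}/\{v>a\}$ for
$a\in\RR/\ZZ$. The degree $\pardeg E$ is the sum over $\PP^1$ of the
valuations of a nonzero rational section of $\det E$.

A {\it Higgs field} $\varphi$ is an endomorphism-valued one-form,
regular on $\PP^1-D$, and equal near $p_i$ to $Y\,dz/z$ with
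$v(Yu)\geq v(u)$ for all $u$. The endomorphism induced by $Y$ on
$\bigoplus_a\gr_i^aE$ is the {\it graded residue}. Stability and
semistability are tested on $\varphi$-invariant subbundles. In rank
$n$, the characteristic polynomial of $\varphi$ is a point of the
affine space
$$
\Ac=\Big\{y^n+\sum_{l=1}^ns_ly^{n-l}\;:\;s_l\in H^0(K(D)^l)\Big\}.
$$

A {\it symmetric form} on $(E,\varphi)$ is a symmetric bilinear form
$Q$ on $E$, regular on $\PP^1-D$, such that
$$
Q(\varphi u,u')=Q(u,\varphi u')\qquad\text{and}\qquad
\ord Q(u,u')\geq v(u)+v(u')\ \text{ at each }p_i.
$$
Thus $Q$ is a morphism from $(E,\varphi)$ to $(E^\vee,{}^t\varphi)$.

\subsection{Simpson's correspondence}

\begin{theo}[Simpson \cite{Si1}]\label{th:simpson}
A stable parabolic Higgs bundle of degree zero has an adapted harmonic
metric $h$, unique up to a scalar. The connection
$\nabla_h+\varphi+\varphi^*$ is flat. Taking monodromy gives a
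bijection, on isomorphism classes, between such bundles whose graded
residues have purely imaginary eigenvalues and irreducible tuples
$(A_i)$ with product one.

The Jordan blocks of the graded residue on $\gr_i^a$ with eigenvalue
$\sqrt{-1}\,c$ have the same sizes as those of $A_i$ with eigenvalue
$\exp(4\pi c-2\pi\sqrt{-1}\,a)$.
\end{theo}

\begin{lemma}\label{lem:real}
If such a bundle has a nonzero symmetric form, then its monodromy is
conjugate to a real tuple.
\end{lemma}

\begin{proof}
By stability, $Q$ is an isomorphism onto $(E^\vee,{}^t\varphi)$. The
dual of $h$ is harmonic for this bundle, so we may rescale $Q$ to be an
isometry. Define an antiunitary map $J$ by $Q(u,u')=h(u,Ju')$. The
symmetry of $Q$ gives $J^2=1$. Since $Q$ is a holomorphic isometry, $J$
commutes with $\nabla_h$. Since $\varphi$ is symmetric, $J$ exchanges
$\varphi$ and $\varphi^*$. Hence $J$ is a flat real structure.
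\end{proof}

\subsection{Two dimension estimates}

\begin{lemma}\label{lem:half}
Consider the stable parabolic Higgs bundles of rank $\nu$ with given
degree, weights and conjugacy classes of graded residues. Let $c_i$ be
the dimension of the centralizer of the graded residue in
$\bigoplus_a{\rm End}(\gr_i^a)$. Then their characteristic polynomials
lie in a variety of dimension at most
$$
d'=1-\nu^2+\tfrac12\sum_i(\nu^2-c_i).
$$
\end{lemma}

\begin{proof}
This is the commutativity of the Hitchin Hamiltonians \cite{Bo,Ma},
whose proof we recall. Start from the cotangent stack of the stack of
bundles framed along $D$. Our moduli space is the stable part of its
Hamiltonian reduction by the stabilizers of the flags, at the coadjoint
orbits given by the graded residues. Stable objects have only scalar
endomorphisms, so this space is smooth and symplectic of dimension
$2d'$.

Let $\eta\in H^1(K\otimes K(D)^{-l})$. The Hamiltonian vector field of
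$\langle\eta,\tr\varphi^l\rangle$ changes the transition functions by
the cocycle $l\eta\varphi^{l-1}$ and leaves the local Higgs fields
unchanged. It therefore preserves the characteristic polynomial. So
these functions Poisson commute, and at most $d'$ of them are
independent.
\end{proof}

For an irreducible tuple $V$ with product one, let $d(V)$ be the
integer $d$ attached to its classes. By Theorem~\ref{th:simpson}, it
equals the integer $d'$ of the corresponding Higgs bundle.

\begin{lemma}\label{lem:boundary}
Let $V_1,\dots,V_s$ be irreducible tuples with product one. Suppose
that, for each $i$, the $i$-th matrix of $\bigoplus V_l$ lies in the
closure of $C_i$ in $\GL_n(\CC)$. Then either $\sum_ld(V_l)<d$, or
$s=1$ and $V_1$ is a solution.
\end{lemma}

\begin{proof}
Compute the vector $\beta_l$ of $V_l$ with the lists $(\xi_{ij})$. By
Theorem~\ref{th:complex}, it is a positive root with
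$\xi^{\beta_l}=1$. Also $p(\beta_l)=d(V_l)$. We have
$$
\alpha=\sum_l\beta_l+\sum_{i,j}c_{ij}\alpha_{ij},
$$
where $c_{ij}\geq0$ is the drop in the rank of
$(A-\xi_{i1})\cdots(A-\xi_{ij})$ from $C_i$ to $\bigoplus V_l$. If
$\xi_{ij}\neq\xi_{i,j+1}$, this rank depends only on the characteristic
polynomial, so $c_{ij}=0$. Otherwise $\xi^{\alpha_{ij}}=1$. Since
$p(\alpha_{ij})=0$, Theorem~\ref{th:complex} gives the result.
\end{proof}

\section{Spectral curves}\label{sec:base}

In this section we use only that $\alpha$ is a positive root with
$m_b=m_{\bar b}$ and $d\geq1$. Set $n_b=m_b$ for a real column and
$n_b=2m_b$ for a complex one. For a complex column, let $e_b$ be the
real root with entries $1$ at $b$ and $-1$ at $\bar b$. The $e_b$ are
orthogonal to $\alpha$ and to each other.

\subsection{A family of affine spaces}

Let $R$ be the space of complex families $r=(r_b)$, indexed by the
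columns, with $\sum_bn_br_b=0$. Suppose that the $r_b$ attached to any
one point $p_i$ are distinct. Near $p_i$, trivialize $K(D)$ by $dz/z$.
Define $B(r)$ as the set of $\chi\in\Ac$ whose Puiseux roots $y(z)$ at
$p_i$ include, for each column $b$ at $p_i$,
\begin{itemize}
\item $n_b$ roots with $\ord(y-r_b)\geq1$, if $b$ is real;
\item $n_b$ roots with $\ord(y-r_b)\geq\frac12$, if $b$ is complex.
\end{itemize}

\begin{prop}\label{prop:base}
There is an irreducible closed subvariety $\Bc\subset R\times\Ac$ whose
fiber over a general $r$ is the affine space $B(r)$. Every fiber of
$\Bc\to R$ is nonempty and has dimension at least $d$.
\end{prop}

\begin{proof}
By the Newton polygon, the condition at $b$ says that the coefficient
of $z^a(y-r_b)^j$ in $\chi$ vanishes for $a+j<m_b$ in the real case,
and for $2a+j<2m_b$ in the complex case. Altogether these are
$\frac12\sum_{i,j}m_{ij}(m_{ij}+1)$ affine equations. They prescribe
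the $k$ residues of $s_1$, whose sum is automatically zero. So their
linear parts satisfy a relation. Hence $B(r)$, if nonempty, has
dimension at least
$$
(k-2)\frac{n(n+1)}2+n-\frac12\Big(\sum_{i,j}m_{ij}^2+kn\Big)+1=d.
$$

We now construct a section, using the lifting argument of \cite{CB1}. By
Kac's theorem \cite{Kac1}, the star-shaped quiver has an indecomposable
representation of dimension $\alpha$. This gives $k$ flags in $\CC^n$,
with quotients of dimensions $m_{ij}$, such that every endomorphism
preserving them all is a scalar plus a nilpotent. Let ${\mathfrak n}_i$
be the nilradical of the stabilizer of the $i$-th flag.

For any $r\in R$, choose $X_i$ preserving the $i$-th flag and acting by
$r_b$ on the quotients indexed by $b$ and $\bar b$. Then $\sum X_i$ is
orthogonal, for the trace form, to the identity and to every nilpotent
preserving all the flags. Thus $\sum X_i\in\sum{\mathfrak n}_i$. We may
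therefore choose the $X_i$ with sum zero and depending linearly on $r$.

Let $\chi(r)$ be the characteristic polynomial of the Higgs field on
$\Oc^n$ with residues $X_i$. Suppose that the $r_b$ at $p_i$ are
distinct, and split $\CC[[z]]^n$ according to the eigenvalues of $X_i$.
On the summand of $b$, the operator $Y-r_b$ is divisible by $z$ if $b$
is real, and its square is divisible by $z$ if $b$ is complex. So
$\chi(r)\in B(r)$.

Over a dense open subset of $R$, the $B(r)$ form an affine bundle. Let
$\Bc$ be its closure. It contains $(r,\chi(r))$ for every $r\in R$. The
theorem on the dimension of fibers completes the proof.
\end{proof}

\subsection{The general polynomial}

Call $r$ {\it very general} if it lies in this open set and all integer
relations among the $r_b$ are proportional to $\sum n_br_b=0$. For an
irreducible polynomial $\psi$, let $\pi:\Sigma\to\PP^1$ be the
normalization of the curve $\psi=0$. Multiplication by $y$ is a Higgs
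field on the direct image of any vector bundle on $\Sigma$.

\begin{prop}\label{prop:general}
Let $r$ be very general and let $\chi$ be general in $B(r)$.
\begin{enumerate}
\item If $d\geq2$, then either $\chi$ is irreducible, or it is the
product of two distinct irreducible polynomials. In the second case,
each factor has $n_b/2$ roots in every column $b$, and exactly one
complex column is odd.
\item If $d=1$ and $\alpha$ is primitive in $\Gamma$, then $\chi$ is
irreducible and $\Sigma$ has positive genus. Moreover, for each complex
column $b$, the operator $y-r_b$ has rank $n_b/2$ on the corresponding
summand of the fiber of $\pi_*\Oc_\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi$ be an irreducible factor of $\chi$, with $\nu_b$ roots in
the column $b$. The residue theorem gives $\sum\nu_br_b=0$. Hence
$\nu_b=cn_b$, where $c=\deg\psi/n$. Let $o$ be the number of complex
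columns with $\nu_b$ odd, and set
$$
x=c\alpha+\tfrac12\sum_{b\text{ complex},\ \nu_b\text{ odd}}e_b\ \in\Gamma.
$$

With zero weights, $\pi_*\Oc_\Sigma$ is a stable Higgs bundle, because
$\psi$ is irreducible. Its residue minus $r_b$ is zero on the summand
of a real column, and has square zero on that of a complex column. A
matrix of size $\nu_b$, square zero and rank $t$ has a centralizer of
dimension $t^2+(\nu_b-t)^2$. By Lemma~\ref{lem:half}, such factors
$\psi$ vary in dimension at most
\begin{equation}\label{eq:px}
p(x)=1+c^2(d-1)-o/4.
\end{equation}
The bound is strictly smaller when some $t$ is less than
$\lfloor\nu_b/2\rfloor$. Indexing the distinct factors of $\chi$ by
$l$, we obtain
\begin{equation}\label{eq:sum}
d\leq\sum_lp(x_l),\qquad\sum_lc_l\leq1.
\end{equation}

Suppose that $d\geq2$ and that $\chi$ is not irreducible, so that every
$c_l<1$. For a given factor, the numbers $u=-(x,\alpha)=2c(d-1)$ and
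$u'=2(1-c)(d-1)$ are positive integers. So is
$$
f=-(x,\alpha-x)=\frac{uu'}{u+u'}+\frac o2.
$$
Since $p(x)=c(d-1)+1-f/2$, inequality \eqref{eq:sum} gives
$\sum_l(1-f_l/2)\geq1$. Hence at least two factors have $f=1$.

The equation $f=1$ has two solutions. The first is $o=0$, $u=u'=2$. It
gives $p(x)=3/2$, which is impossible. The second is $o=1$, $u=u'=1$,
and then $c=1/2$. This proves the first assertion.

Now let $d=1$ and let $\alpha$ be primitive. If $c<1$ then $o>0$, and
the integer \eqref{eq:px} is at most zero. So \eqref{eq:sum} forces
$\chi$ to be irreducible. The sentence following \eqref{eq:px} gives
the assertion on ranks.

Finally, move $\chi$ along a line in $B(r)$ with parameter $t$. Near a
general value of $t$, the normalizations form a smooth family with
constant ramification indices. Differentiate the tautological one-form
with respect to $t$, keeping the point of $\PP^1$ fixed. We get a
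nonzero meromorphic form on $\Sigma$, and we check that it has no pole.
Away from $D$, write the covering as $z=z_0(t)+s^e$ and the
tautological form as $g(s,t)\,dz$. Its derivative is
$(\partial_tg)\,dz-z_0'(t)(\partial_sg)\,ds$, which is holomorphic.
Above $p_i$, write $z=s^e$ and the form as $g(s,t)\,dz/z$. Since
$g(0,t)=r_b$, the derivative is again holomorphic. Thus $\Sigma$ has
positive genus.
\end{proof}

\section{The nonrigid case}

In this section $d\geq1$.

Suppose that $d=1$ and $\alpha=l\delta$, with $\delta$ primitive and
$l>1$. The positive multiples of $\delta$ are roots
\cite[Proposition~5.5]{Kac2}, and $p$ takes the value $1$ on each. The
number $\xi^\delta$ is real and is a root of unity.
Theorem~\ref{th:complex} therefore forces $\xi^\delta=-1$ and $l=2$. We
call this the {\it double case}.

In the double case, we apply Section~\ref{sec:base} to $\delta$, and we
let $\Bc$ denote the image of the resulting variety under the finite
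map $(r,\psi)\mapsto(r,\psi^2)$. In all cases, $\Bc$ is irreducible and
all its fibers over $R$ have dimension at least $d$.

\subsection{Construction of symmetric Higgs bundles}

We prescribe the weights as follows. At the point $p_i$, a real column
contributes $\theta_b/2\pi$ with multiplicity $m_b$. A complex column
contributes each of $\pm\theta_b/2\pi$ with multiplicity $m_b$. Fix an
order on the columns. A Higgs bundle with these weights has {\it
residue type} $r$ if each $\gr_i^a$ has a flag, preserved by the graded
residue, with one quotient of dimension $m_b$ for each contributing
column $b$, on which the residue acts by $r_b$.

\begin{prop}\label{prop:construct}
For $(r,\chi)$ in a Zariski dense subset of $\Bc$, there is a
semistable parabolic Higgs bundle of degree zero, residue type $r$ and
characteristic polynomial $\chi$, which has a nonzero symmetric form.
\end{prop}

\begin{proof}
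Take $r$ very general and $\chi$ general in the fiber. Let
$\pi:\Sigma\to\PP^1$ be the normalization of the reduced curve of
$\chi$. The divisor $\pi^*D$ splits as $\sum_bZ_b$ according to the
values of $y$. Set $t_b=1$ for the negative columns and $t_b=0$ for the
others, except for one possible change made below. Put
$$
M=\omega_{\Sigma/\PP^1}\Big(-\sum_bt_bZ_b\Big).
$$

\noindent{\bf A bundle on $\Sigma$.}
We first find a vector bundle $F$ with a perfect symmetric pairing
$F\otimes F\to M$. Note that $\omega_{\Sigma/\PP^1}$ has even degree on
each component. Proposition~\ref{prop:general} leaves three cases.

If $\chi$ is irreducible, then $\deg M$ is even, because $\xi^\alpha=1$
makes $\sum_{b\text{ negative}}m_b$ even. Let $F$ be a square root of
$M$.

If $\chi$ has two distinct factors, then the degrees of $M$ on the two
components have the same parity. If they are odd, set $t_b=1$ for the
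odd complex column; this changes both parities. Again let $F$ be a
square root of $M$.

In the double case, $\Sigma$ has positive genus. Choose a connected
\'etale double cover $f:\Sigma'\to\Sigma$ and a square root $L$ of
$f^*M$. Take $F=f_*L$ with the trace pairing. This bundle is
semistable, since $f^*F$ is a sum of two line bundles of equal degree.

\medskip
\noindent{\bf The parabolic structure.}
Let $E=\pi_*F$ and let $\varphi$ be multiplication by $y$. Its
characteristic polynomial is $\chi$. The trace map
$\pi_*\omega_{\Sigma/\PP^1}\to\Oc$ gives a symmetric bilinear form $Q$
on $E$, perfect outside $D$, for which $\varphi$ is symmetric. The
completed stalk of $E$ at $p_i$ is an orthogonal sum of lattices
$\Lambda_b$ of rank $n_b$. The form $z^{-t_b}Q$ is perfect on
$\Lambda_b$.

If $b$ is real, then $(y-r_b)\Lambda_b\subset z\Lambda_b$. Give the
weight $t_b/2$ to all vectors of a basis of $\Lambda_b$.

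If $b$ is complex, then $N=y-r_b$ is symmetric and has square zero on
$\Lambda_b/z\Lambda_b$. Its image is thus isotropic. Choose a
Lagrangian subspace containing this image; it lies in the kernel of
$N$. Choose a basis $u_1,\dots,u_{m_b},u'_1,\dots,u'_{m_b}$ of
$\Lambda_b$ in which the $u'_l$ lift a basis of the Lagrangian. Set
$$
v(u_l)=t_b/2-a,\qquad v(u'_l)=t_b/2+a,
$$
where $a=\theta_b/2\pi$ if $t_b=0$, and $a=1/2-\theta_b/2\pi$ if
$t_b=1$. Note that $0<a<1/2$.

In both cases the weights are the prescribed ones modulo $\ZZ$, and
$y-r_b$ strictly increases $v$ on the summand of $b$. So $(E,\varphi)$
has residue type $r$. The inequality $\ord Q(u,u')\geq v(u)+v(u')$
holds on basis vectors, and hence in general. In the chosen basis, the
order of $\det Q$ is twice the sum of the weights. Thus $\pardeg E=0$.

\medskip
\noindent{\bf Semistability.}
Let $E'$ be a proper nonzero invariant subbundle. In the first two
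cases, $E'$ corresponds to a component of $\Sigma$, so $Q$ is
generically nondegenerate on it. For a nonzero rational section $s$ of
$\det E'$, the rational function $(\det Q|_{E'})(s,s)$ has order at
least $2v(s)$ at every point. Summing over $\PP^1$ gives
$\pardeg E'\leq0$.

In the double case, the Lagrangians are the images of the operators
$N$, by Proposition~\ref{prop:general}. So every lattice $\{v\geq a\}$
is obtained by multiplying $F$ by a fractional ideal of $\Oc_\Sigma$.
Now $E'=\pi_*F'$ for a line subbundle $F'$ of $F$, and the same ideals
describe the parabolic structure of $E'$. Hence
$$
\pardeg E'-\tfrac12\pardeg E=\deg F'-\tfrac12\deg F\leq0.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} for $d\geq1$}

Let $\mathcal H$ be the moduli space of semistable parabolic Higgs
bundles of degree zero with the prescribed weights and arbitrary graded
residues. We use the following results of Yokogawa \cite{Yo}. The space
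$\mathcal H$ is a good quotient of a parameter scheme $S$, the closed
orbits correspond to polystable objects, and the characteristic
polynomial map $\mathcal H\to\Ac$ is proper. Irrational weights cause
no difficulty. Indeed, stability and semistability depend only on the
signs of finitely many rational affine functions of the weights, so
suitable nearby rational weights give the same moduli problem.

Let $T\subset R\times S$ be the set of $(r,(E,\varphi))$ such that
$(E,\varphi)$ has residue type $r$ and has a nonzero symmetric form.
The first condition is closed because flag varieties are projective.
The second is closed by semicontinuity. So $T$ is closed and invariant.
Its image in $R\times\mathcal H$ is therefore closed, and so is its
image in $R\times\Ac$. By Proposition~\ref{prop:construct}, the latter
contains $\Bc$.

Set $r^0_b=\sqrt{-1}\,\rho_b/4\pi$. Since $|\xi^\alpha|=1$, this is a
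point of $R$. Let $\chi$ be any point of the fiber of $\Bc$ over $r^0$.
Passing to a closed orbit in $T$, we find a polystable Higgs bundle
with residue type $r^0$, characteristic polynomial $\chi$ and a nonzero
symmetric form.

Residue type $r^0$ means that the graded residues lie in the closures
of the classes attached to the $C_i$ by Theorem~\ref{th:simpson}. So
the stable summands correspond to tuples $V_1,\dots,V_s$ as in
Lemma~\ref{lem:boundary}. There are finitely many possibilities for the
ranks and classes of the $V_l$. For each possibility,
Lemma~\ref{lem:half} confines $\chi$ to a variety of dimension at most
$\sum_ld(V_l)$.

The fiber of $\Bc$ has dimension at least $d$. Hence, for some $\chi$,
we have $\sum_ld(V_l)\geq d$. By Lemma~\ref{lem:boundary}, $s=1$ and
$V_1$ is an irreducible solution. By Lemma~\ref{lem:real}, it is
conjugate to a real one.\qed

\section{The rigid case}\label{sec:rigid}

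Now $d=0$, so $(\alpha,\alpha)=2$. By rigidity, the irreducible
solution is isomorphic to its complex conjugate. It thus commutes with
an invertible antilinear map $J$, unique up to a scalar, and $J^2$ is a
real scalar. We say that its {\it type} is real if $J^2>0$ and
quaternionic if $J^2<0$. The solution is conjugate to a real one
exactly in the first case. We must show that it is quaternionic if and
only if (S2) and (S3) hold.

For real $\xi$, the map $J$ preserves every $\ker(A_i-\xi)^s$. In the
quaternionic case these spaces have even dimension. Therefore
\begin{equation}\label{eq:odd}
\text{if some real column is odd, then the type is real.}
\end{equation}

\subsection{Deformation of the eigenvalues}

\begin{lemma}\label{lem:deform}
Let $\xi'$ be sufficiently close to $\xi$, with $\xi'^\alpha=1$ and
with distinct entries in each list. Suppose that the semisimple classes
with eigenvalues $\xi'_{ij}$ and multiplicities $m_{ij}$ are real. Then
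they have an irreducible solution, and its type is the same as for
$\xi$.
\end{lemma}

\begin{proof}
In a suitable basis, $A_i$ is block triangular with scalar diagonal
blocks $\xi_{ij}$ of sizes $m_{ij}$. Replacing these scalars by
$\xi'_{ij}$ gives a nearby matrix $A'_i$ in the new class. The
centralizer of $(A_i)$ consists of scalars, so the map
$(g_i)\mapsto\prod g_iA_ig_i^{-1}\in\SL_n(\CC)$ is a submersion at the
identity. By the implicit function theorem, nearby conjugates of the
$A'_i$ have product one. They are irreducible, as this is an open
condition.

Normalize the corresponding maps $J'$ to have norm one. Any limit of
the $J'$ as $\xi'\to\xi$ is a nonzero multiple of $J$. So $J'^2$ has
the sign of $J^2$ when $\xi'$ is close to $\xi$.
\end{proof}

Conditions (S2) and (S3) do not involve the $\rho_b$. By the lemma, we
may perturb the $\rho_b$ and assume that all their integer relations
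are proportional to $\sum n_b\rho_b=0$. The classes are then
semisimple. Reorder the lists so that $b$ and $\bar b$ are adjacent.

From now on, we keep the $\rho_b$ fixed and let the angles of the
complex columns vary. When $\theta_b$ reaches $0$ or $\pi$, the same
vector $\alpha$ describes a class with $m_b$ Jordan blocks of size two
for the real eigenvalue $\xi_b$.

\begin{lemma}\label{lem:walls}
Let $x$ be a root with $0<|x|<n$ and $\xi^x=1$. Then {\rm (S2)} holds
and $x$ is one of the eight vectors
$$
\beta=\tfrac12(\alpha\pm e_{b_1}\pm e_{b_2}\pm e_{b_3}).
$$
Conversely, under {\rm (S2)} these vectors are positive real roots. An
irreducible solution exists if and only if there is no such $x$.
\end{lemma}

\begin{proof}
For any $x\in\Gamma$, the condition $|\xi^x|=1$ gives
$x=c\alpha+\sum s_be_b$ with $c=|x|/n$. Since $(x,\alpha)=2c$ is an
integer, $0<c<1$ implies $c=1/2$. Then no real column is odd, and
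$s_b\equiv m_b/2$ modulo $\ZZ$. If $x$ is a root, the positive even
integer $(x,x)=\frac12+2\sum s_b^2$ equals $2$. This proves the first
assertion.

Assume (S2). The reflections in the orthogonal real roots
$\alpha,e_{b_1},e_{b_2},e_{b_3}$ generate a finite group. Its fixed
space meets the interior of the Tits cone. The stabilizer of a general
point of this intersection is a finite parabolic subgroup whose roots
span the same space as our four roots. So the intersection of $\Gamma$
with this space is the root lattice of a finite simply laced subsystem.
Its vectors of square length $2$, which include the $\beta$, are roots.

Finally, consider a nontrivial decomposition of $\alpha$ as in
Theorem~\ref{th:complex}. A term with $c=1$ has square length
$2+2\sum s_b^2\leq2$, so it equals $\alpha$, which is excluded. Thus
some term has $0<c<1$. Conversely, if $\xi^\beta=1$, then
$\alpha=\beta+(\alpha-\beta)$ violates the criterion.
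\end{proof}

With the notation of (S3), the equations $\xi^\beta=1$ read
$\theta_1\pm\theta_2\pm\theta_3\in2\pi\ZZ$. We call them the {\it
walls}. Inside the cube $(0,\pi)^3$, they are the four faces of the
tetrahedron \eqref{eq:horn}.

\subsection{End of the proof of Theorem~\ref{th:main}}

\noindent{\bf Nonspherical tuples are of real type.}
By \eqref{eq:odd}, we may assume that no real column is odd. It is
enough to move the angle of an odd complex column to $0$ or $\pi$
without meeting a wall. Indeed, Lemmas~\ref{lem:deform}
and~\ref{lem:walls} show that the type is constant along such a path,
and it is real at the end by \eqref{eq:odd}.

Since $(\alpha,\alpha)=2$, some column is odd. If (S2) fails, there are
no walls and we are done. Suppose that (S2) holds and (S3) fails. Our
point lies on no wall, so there are two possibilities. If one of
$\theta_1,\theta_2,\theta_3$ exceeds the sum of the other two, decrease
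one of those two to $0$. If $\theta_1+\theta_2+\theta_3>2\pi$, increase
$\theta_1$ to $\pi$. Neither path meets a wall.

\medskip
\noindent{\bf Spherical tuples are of quaternionic type.}
Assume (S2). The type is constant on the open tetrahedron, and we have
just seen that it is real outside. So it suffices to find an
irreducible quaternionic solution for one value of
$(\theta_1,\theta_2,\theta_3)\in(0,\pi)^3$.

Choose a point in the interior of a face, and a root $\beta$ with
$\xi^\beta=1$ there. Every positive root $x$ with $\xi^x=1$ has
$|x|\geq n/2$. Indeed, the only other candidates are the $\pm e_b$, and
$\xi^{e_b}\neq1$. By Theorem~\ref{th:complex}, there is an irreducible
tuple $U$ with product one and vector $\beta$.

The tuple $(A_i)=U\oplus\bar U$ is a solution. It commutes with the
antilinear map $J(u,\bar u')=(-u',\bar u)$, whose square is $-1$. Let
$G\simeq\GL_{n/2}(\HH)$ be the centralizer of $J$; its real dimension
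is $n^2$. As $U$ and $\bar U$ are not isomorphic, the centralizer of
$(A_i)$ in the Lie algebra of $G$ is spanned by $1$ and $I$, where $I$
acts by $\sqrt{-1}$ on $U$ and by $-\sqrt{-1}$ on $\bar U$.

Say that $b_1$ belongs to the class $C_{i_1}$. Let $H$ act by
$\sqrt{-1}$ on the eigenspace of $A_{i_1}$ for $\xi_{b_1}$, by
$-\sqrt{-1}$ on the eigenspace for $\bar\xi_{b_1}$, and by zero on the
others. Then $H$ commutes with $J$, and $\tr(HI)=\pm2$. Put
$A_{i_1}(t)=A_{i_1}e^{tH}$ and $A_i(t)=A_i$ for $i\neq i_1$.

Consider the tuples $(t,B_1,\dots,B_k)$ with $t$ real and small, and
with $B_i$ conjugate to $A_i(t)$ under $G$. They form a real manifold
of dimension $1+\sum\dim C_i=2n^2-1$. The product of the $B_i$ maps it
to $G\cap\SL_n(\CC)$, which has dimension $n^2-1$. At $(0,(A_i))$, the
conjugation directions map onto the orthogonal of $\langle1,I\rangle$
for the trace form. The direction $\partial_t$ pairs nontrivially with
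$I$. So the product map is a submersion there, and the nearby solutions
form a manifold of dimension $n^2$.

By Lemma~\ref{lem:walls}, a reducible solution in this manifold has
$t=0$, and contains an irreducible subrepresentation $U'$ whose vector
is one of the eight roots. It is then equal to $U'\oplus JU'$. Since
$U'$ is rigid, the reducible solutions lie in finitely many conjugacy
classes of tuples, and form a set of real dimension at most $n^2-2$.
Hence some nearby solution is irreducible. It commutes with $J$, so it
is quaternionic.\qed

\end{document}
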